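\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{ass}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\h}{\nabla^2_x}
\newcommand{\n}{\nabla_x}
\newcommand{\e}{\varepsilon}
\newcommand{\ue}{u_\e}
\newcommand{\X}{\mathcal X}
\newcommand{\E}{\mathcal E}
\newcommand{\U}{\mathcal U}

\title[Convergence for every initial datum]{Singular perturbations of finite dimensional gradient flows: convergence for every initial datum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the limit as $\e\to0$ of the solutions of $\e\dot u=-\n f(t,u)$ in $\RR^n$. For a generic smooth coercive energy and for every initial datum, the whole family of solutions converges to a curve of local minimizers, whose jumps are resolved by uniquely determined chains of heteroclinic orbits.

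More precisely, we weaken Zanini's hypotheses on the degenerate critical points and drop those that keep the solution away from saddles. Convergence can then fail only on a set of energies of infinite codimension. An example shows that it can indeed fail.
\end{abstract}

\maketitle

\section{Introduction}

A quasistatic evolution driven by an energy $f\colon[0,T]\times\RR^n\to\RR$ is a curve $u$ such that $\n f(t,u(t))=0$. When $f(t,\cdot)$ is not convex there are many such curves, and one tries to select one of them by letting $\e\to0$ in
\begin{equation}\label{ue}
\e\dot u_\e(t)=-\n f(t,\ue(t)).
\end{equation}
This procedure selects a single evolution only if the limit exists without passing to subsequences.

Zanini \cite[Theorem 3.7]{Z} proved that it does, for coercive $C^3$ energies, under three kinds of hypotheses. The degenerate critical points are finite in number, occur at different times, and satisfy transversality conditions. The initial datum tends to a nondegenerate local minimizer. Finally, the heteroclinic orbit that leaves the end of a stable branch arrives at a nondegenerate local minimizer (Assumption~4 of \cite{Z}). The question of genericity was left open there, and was settled for the transversality conditions in \cite{ARS15}. Agostiniani and Rossi \cite{AR} and, recently, Agostiniani, Rossi and Savar\'e \cite{ARS26} treated arbitrary initial data and far more general energies, but they obtain convergence only along subsequences. Their limits may follow unstable critical points, and this does happen in the situation studied by Scilla and Solombrino \cite{SS}.

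In this paper we prove convergence of the whole family without the last two hypotheses of \cite{Z}. In particular, \emph{for a generic smooth energy the solutions of \eqref{ue} converge for every initial datum, and the limit is a curve of strict local minimizers} (Corollary~\ref{c:gen}). Saddles cannot be avoided here by perturbing the energy, since every saddle of $f(0,\cdot)$ attracts some initial data. We show instead that the solution leaves each saddle after a time $O(\e|\log\e|)$, along an orbit which has a limit as $\e\to0$.

Our main result, Theorem~\ref{tm:main}, is more precise. Under a weaker form of the first hypothesis of \cite{Z}, the energies for which the conclusion fails for some initial datum form a set of \emph{infinite codimension}. They are thus avoided by every member of a generic family with any finite number of parameters. By contrast, Assumption~4 of \cite{Z} already fails in generic one-parameter families. The exceptional set cannot be omitted, even for polynomial energies (Remark~\ref{r:ex}).

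The difficulty is that the side on which the solution leaves a saddle may be decided by terms of arbitrarily high order in $\e$, and a priori these terms could oscillate. We show that the position of the solution is approximated, to every order of its distance from the limit, by functions definable in the real exponential field. Such functions do not oscillate. Hence the distance from the stable manifold of the next saddle either has a leading term, or satisfies infinitely many independent conditions.

The idea of combining explicit passages near equilibria with generic transitions between them comes from the work of Il'yashenko and Yakovenko \cite{IY} on polycycles. For the use of o-minimality in the study of transition maps, see \cite{KRS}. Expansions at a fold go back to Pontryagin and Mishchenko (see \cite{MR}), and we derive those we need in the charts of Krupa and Szmolyan \cite{KS}. Lemma~\ref{lm:lin} combines Carleman's linearization with Sternberg's method \cite{St}; see \cite{KA} for linearizing embeddings in general.

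We need $C^\infty$ energies, and we retain a hypothesis on the degenerate critical points, Assumption~\ref{A2}. It is generic, but fails in finite codimension. We do not know whether Theorem~\ref{tm:main} holds without it.

\section{Setting of the problem}

We fix $T>0$ and a reference energy $f_0$.

\begin{ass}\label{A1}
The function $f_0\in C^\infty(\RR\times\RR^n)$ satisfies $\n f_0(t,x)\cdot x\ge c_0|x|^2-a_0$ on $[0,T]\times\RR^n$, with $c_0>0$.
\end{ass}

Our energies range in the affine Fr\'echet space $\X:=f_0+\mathcal S$, where $\mathcal S$ is the Schwartz space of $\RR^{1+n}$. We write $\|\cdot\|_r$ for the $C^r$ norm on the ball of radius $r$ of $\RR^{1+n}$. Every $f\in\X$ satisfies Assumption~\ref{A1}, with another $a_0$. Hence the set
\[
\Gamma_f:=\{(t,x)\in[0,T]\times\RR^n:\n f(t,x)=0\}
\]
is compact, and solutions of \eqref{ue} with bounded initial data are bounded on $[0,T]$, uniformly in $\e$. We call \emph{saddle} any nondegenerate critical point which is not a local minimizer.

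In the fast time $s$, equation \eqref{ue} becomes an autonomous system for $X=(\e,t,x)$:
\begin{equation}\label{ext}
\e'=0,\qquad t'=\e,\qquad x'=-\n f(t,x).
\end{equation}
We denote its flow by $\phi_s$. For $\e=0$ and $t=\tau$ we obtain the \emph{frozen system}
\begin{equation}\label{fro}
v'=-\n f(\tau,v).
\end{equation}
If $f(\tau,\cdot)$ has finitely many critical points, every bounded half-orbit of \eqref{fro} converges to one of them.

\begin{remark}\label{r:inv}
We use the following facts on the local stable, unstable, center and center-stable manifolds of an equilibrium (see, e.g., \cite{Van}). For every $r$ they can be taken to be $C^r$ graphs in a small neighborhood. Once a cut-off is fixed, they are obtained from a contraction, and depend in a Lipschitz way, in $C^r$, on the vector field in $C^{r+2}$. A center-stable manifold contains all forward orbits that stay near the equilibrium. If there is no unstable spectrum, a center manifold contains all backward orbits that stay near the equilibrium, and it attracts nearby orbits at an exponential rate.
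\end{remark}

\begin{ass}\label{A2}
The critical points of $f(0,\cdot)$ and $f(T,\cdot)$ are nondegenerate. If $(\tau,\xi)\in\Gamma_f$ and $\h f(\tau,\xi)$ is singular and positive semidefinite, then $\xi$ is the only degenerate critical point of $f(\tau,\cdot)$, and:
\begin{itemize}
\item[(a)] $\ker\h f(\tau,\xi)$ is spanned by a unit vector $\ell$;
\item[(b)] $\n f_t(\tau,\xi)\cdot\ell\ne0$;
\item[(c)] the function $\vartheta$ defined below vanishes at $0$ to a finite order $k\ge2$.
\end{itemize}
\end{ass}

By (a) and (b), near $(\tau,\xi)$ the set $\Gamma_f$ is a smooth curve parametrized by $y:=(x-\xi)\cdot\ell$. On this curve we write $t=\tau+\vartheta(y)$, and we have $\vartheta(0)=\vartheta'(0)=0$. Assumptions~2 and~3 of \cite{Z} imply Assumption~\ref{A2}, with $k=2$.

\begin{remark}\label{r:loc}
Let $\theta:=t-\tau$, and orient $\ell$ so that $\beta:=-\n f_t(\tau,\xi)\cdot\ell>0$. A center manifold of \eqref{ext} at $(0,\tau,\xi)$ is a graph over $(\e,\theta,y)$, on which $y'=g(\theta,y,\e)$, with $g_\theta(0)=\beta$. Since it contains all nearby equilibria,
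\[
g(\theta,y,0)=b(\theta,y)(\theta-\vartheta(y)),\qquad b(0)=\beta.
\]
At a nearby critical point the smallest eigenvalue of the Hessian is $-g_y=b\vartheta'$. So for small $y\neq0$ this point is nondegenerate, and it is a local minimizer if and only if $\vartheta'(y)>0$. Therefore a branch of minimizers reaches $\xi$ from $t<\tau$ if and only if $\vartheta(y)\sim-a|y|^k$ as $y\to0^-$, with $a>0$. There are then two cases.

If $k$ is odd, the branch continues for $t>\tau$. The point $\xi$ is asymptotically stable for \eqref{fro}, so it is a strict local minimizer.

If $k$ is even, we call $(\tau,\xi)$ a \emph{turning point}. With $\alpha:=a\beta>0$ we have
\begin{equation}\label{g}
g(\theta,y,\e)=\beta\theta+\alpha y^k+O\big(|\e|+\theta^2+|\theta y|+|y|^{k+1}\big).
\end{equation}
By Remark~\ref{r:inv}, exactly one nonconstant orbit of \eqref{fro} tends to $\xi$ as $s\to-\infty$, namely the part $y>0$ of the center manifold for $\e=\theta=0$.
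\end{remark}

We measure exceptional sets as follows.

\begin{definition}\label{d:cod}
A subset of $\X$ has \emph{codimension at least $m$} if it is a countable union of sets
\begin{equation}\label{graph}
\{\hat f+\Phi(\hat f,c):(\hat f,c)\in\mathcal D\},\qquad \mathcal D\subset\mathcal Y\times\RR^d.
\end{equation}
Here $\Phi$ takes values in a subspace $\mathcal W\subset\mathcal S$ of dimension $m+d$, the set $\mathcal Y$ is a closed affine complement of $\mathcal W$ in $\X$, and $\Phi$ is Lipschitz with respect to $\|\cdot\|_r+|\cdot|$ for some $r$. A set has \emph{infinite codimension} if this holds for every $m$.
\end{definition}

\begin{lemma}\label{lm:fam}
Let $\E\subset\X$ have codimension at least $\nu+1$. Then the families $F\in C^\infty([0,1]^\nu;\X)$ whose image meets $\E$ form a set which is meagre, and shy in the sense of \cite{HSY}.
\end{lemma}

\begin{proof}
Both properties are preserved by countable unions. Extending $\Phi$ as a Lipschitz map, we may thus assume that $\E$ is given by \eqref{graph}, where $\mathcal D$ is the product of $\mathcal Y$ and a closed ball. Then the set of families meeting $\E$ is closed. Let $\pi$ be the projection onto $\mathcal Y$ along $\mathcal W$. For $w\in\mathcal W$, the family $F+w$ meets $\E$ if and only if $w=\Phi(\pi F(a),c)+\pi F(a)-F(a)$ for some $(a,c)$. These $w$ form a Lipschitz image of a subset of $\RR^{\nu+d}$, which is Lebesgue negligible in $\mathcal W$. Hence the closed set is shy and has empty interior.
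\end{proof}

\section{Preliminary results}

The first two lemmas describe the slow dynamics. The first one extends \cite[Lemma 3.1]{Z}.

\begin{lemma}\label{lm:br}
Let $f\in\X$ satisfy Assumption~\ref{A2}. Then $f$ has finitely many turning points. If $\tau<T$ and $p$ is a nondegenerate local minimizer of $f(\tau,\cdot)$, there exist $\hat\tau>\tau$ and a continuous $u\colon[\tau,\hat\tau]\to\RR^n$, with $u(\tau)=p$, such that either $\hat\tau=T$ or $(\hat\tau,u(\hat\tau))$ is a turning point. Except at this turning point, $u(t)$ is a strict local minimizer of $f(t,\cdot)$, and the graph of $u$ is relatively open in $\Gamma_f\cap\{t\ge\tau\}$.
\end{lemma}

\begin{proof}
The set $Z$ of points of $\Gamma_f$ with singular, positive semidefinite Hessian is compact. It is discrete by Remark~\ref{r:loc}, hence finite. We continue $p$ by the Implicit Function Theorem while the Hessian is positive definite. If this stops, the cluster set of the branch is a connected subset of $Z$, so it is a single point. By Remark~\ref{r:loc}, either it is a turning point or the branch continues beyond it. The second case occurs finitely many times.
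\end{proof}

\begin{lemma}\label{lm:st}
Let $u$ be as in Lemma~\ref{lm:br}, and let $I=[\tau,\tau']\subset[\tau,\hat\tau]$ exclude the final turning point, if there is one. For every $\delta>0$ there is $\delta'>0$ such that, for small $\e$, a solution of \eqref{ue} with $|\ue(t')-u(t')|<\delta'$ for some $t'\in I$ satisfies $|\ue-u|<\delta$ on $[t',\tau']$.
\end{lemma}

\begin{proof}
Fix $t_1\in I$ and a small closed ball around $u(t_1)$. For $t\in I$ near $t_1$, the minimum of $f(t,\cdot)$ on this ball is attained in the interior, hence only at the unique critical point $u(t)$. So $t\mapsto f(t,u(t))$ is Lipschitz. Moreover, by compactness of $I$, for small $\delta$ the function $e(t,x):=f(t,x)-f(t,u(t))$ is bounded below by some $\mu>0$ on $\{|x-u(t)|=\delta\}$. On $\{|x-u(t)|\le\delta,\ e\ge\mu/2\}$ we have $|\n f|\ge c>0$, and there
\[
\tfrac{d}{dt}e(t,\ue(t))\le C-c^2/\e<0.
\]
Thus $e(t,\ue(t))$ cannot cross the level $\mu/2$ upwards.
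\end{proof}

The next lemma describes the passage near a hyperbolic equilibrium. It requires no nonresonance condition.

\begin{lemma}\label{lm:lin}
Let the vector field $V_0$ have a hyperbolic zero at the origin. There is $K$, and for every $r\ge2$ there is $r'$, both depending on $V_0$ only through $DV_0(0)$, with the following property. If $V_0\in C^{r'}$, then to every $V$ close to $V_0$ in $C^{r'}$, with $V(0)=0$, we can associate matrices $A,L$ and a $C^r$ map $\Omega\colon\U\to\RR^D$, on a fixed neighborhood $\U$ of $0$, such that
\begin{equation}\label{lin}
D\Omega\,V=A\Omega,\qquad \omega(W):=L\Omega(W)=W+O(|W|^2).
\end{equation}
The eigenvalues of $A$ are sums of eigenvalues of $DV(0)$, and $\|e^{sA}\|\le Ce^{K|s|}$. The triple $(A,L,\Omega)$ depends on $V$ in a Lipschitz way, with the $C^r$ norm on $\Omega$.
\end{lemma}

\begin{proof}
Let $\varrho$ be the spectral radius of $DV_0(0)$, let $K:=\varrho+3$, and let $N$ be a large integer. On the polynomials of degree at most $N$ without constant term, consider the operator that maps $P$ to the Taylor polynomial of degree $N$ of $DP\,V$. It is triangular with respect to the degree, and its eigenvalues are sums of eigenvalues of $DV(0)$. Choose $K_1\in[\varrho+1,\varrho+2]$ different from the moduli of these eigenvalues for $V=V_0$. Let $\Pi$ be the spectral projection associated with $\{|\lambda|<K_1\}$. It depends smoothly on the $N$-jet of $V$, and it does not change the linear part of a polynomial. If the components of $\Theta$ form a basis of the range of $\Pi$, we obtain $A$ and $L$ with
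\[
D\Theta\,V=A\Theta+R,\qquad R=O(|W|^{N+1}),\qquad L\Theta=W+O(|W|^2).
\]
It remains to solve $DH\,V-AH=-R$ and to set $\Omega:=\Theta+H$.

We use coordinates $W=(z^-,z^+)$ in which the stable and unstable manifolds are $\{z^+=0\}$ and $\{z^-=0\}$, and we cut off the nonlinear part of $V$. In suitable norms, the resulting flow $\varphi_s$ satisfies
\[
|z^\mp(\varphi_{\pm s}W)|\le e^{-\mu s}|z^\mp(W)|\qquad(s\ge0),
\]
and its derivatives of order at most $r+1$ are $O(e^{(r+1)M|s|})$. Here $\mu,M>0$ depend only on $DV_0(0)$. By Taylor's formula, near $0$ we have $R=R^-+R^+$, where $R^\pm$ has compact support and its derivatives of order at most $r+1$ are $O(|z^\pm|^{N/2-r-1})$. Set
\[
H(W):=\int_0^\infty e^{-sA}R^-(\varphi_sW)\,ds-\int_{-\infty}^0e^{-sA}R^+(\varphi_sW)\,ds.
\]
If $\mu(N/2-r-1)>(r+1)M+K+2$, the integrands are $O(e^{-|s|})$ in $C^r(\U)$. The differences of the integrands for two fields $V,\tilde V$ are $O(e^{-|s|}\|V-\tilde V\|_{C^{r'}})$ in the same norm. So $H$ is of class $C^r$, depends on $V$ in a Lipschitz way, and is $O(|W|^2)$. Differentiating $H(\varphi_sW)$ at $s=0$ gives the required equation.
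\end{proof}

\begin{definition}
A \emph{chain at time $\tau$} is a finite sequence $v_1,\dots,v_J$ of solutions of \eqref{fro}, called \emph{links}, with the following properties. The limit $p_j:=v_j(+\infty)$ is a saddle for $j<J$ and a nondegenerate local minimizer for $j=J$. For $j<J$, the link $v_{j+1}$ is nonconstant and $v_{j+1}(-\infty)=p_j$. The chain \emph{ends} at $p_J$. If $\tau>0$, it \emph{starts} at $v_1(-\infty)$. If $\tau=0$, the first link is defined on $[0,+\infty[$, may be constant, and the chain starts at $v_1(0)$.
\end{definition}

We write $O(\e^\infty)$ for a quantity which is $O(\e^N)$ for every $N$. We can now state the main result.

\begin{theorem}\label{tm:main}
Under Assumption~\ref{A1} there is a set $\E\subset\X$ of infinite codimension with the following property. Let $f\in\X\setminus\E$ satisfy Assumption~\ref{A2}, and let $y_0\in\RR^n$ be arbitrary. Then there exist:
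\begin{itemize}
\item times $0=t_0<\dots<t_I=T$ and a function $u\colon[0,T]\to\RR^n$, continuous on each $[t_{i-1},t_i[$ and at $T$, such that $u(t)$ is a strict local minimizer of $f(t,\cdot)$ for every $t$;
\item a chain at time $0$ from $y_0$ to $u(0)$ and, for $0<i<I$, a chain at time $t_i$ from $u(t_i^-)$ to $u(t_i)$, where $(t_i,u(t_i^-))$ is a turning point;
\end{itemize}
such that every family of solutions of \eqref{ue} with $\ue(0)=y_0+O(\e^\infty)$ satisfies the following as $\e\to0$.
\begin{itemize}
\item[(1)] $\ue\to u$ uniformly on compact subsets of $[0,T]\setminus\{t_0,\dots,t_{I-1}\}$.
\item[(2)] For every link $v$ of the chain at time $t_i$ there are $t_\e\to t_i$ such that $\ue(t_\e+\e s)\to v(s)$, uniformly on compact subsets of the domain of $v$.
\item[(3)] The graph of $\ue$ converges in the Hausdorff distance to the closure $G$ of the union of the graph of $u$ and of the sets $\{t_i\}\times{\rm range}(v)$, with $v$ as in (2).
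\end{itemize}
If the frozen orbit of $y_0$ at time $0$ tends to a local minimizer, the condition $\ue(0)\to y_0$ is enough.
\end{theorem}

\begin{corollary}\label{c:gen}
There is a residual set of energies in $\X$ for which the conclusion of Theorem~\ref{tm:main} holds for every $y_0\in\RR^n$. For every $\nu$, there is a residual and prevalent set of smooth $\nu$-parameter families such that the same is true for every member satisfying Assumption~\ref{A2}.
\end{corollary}

\begin{proof}
The second claim follows from Lemma~\ref{lm:fam}, which for $\nu=0$ also shows that $\E$ is meagre. On each compact ball, a generic path of functions has nondegenerate critical points at $t=0,T$, and its degenerate critical points are birth-death points occurring at different times \cite{Ce}. Birth-death points satisfy (a)--(c) with $k=2$. So Assumption~\ref{A2} holds on a residual subset of $\X$.
\end{proof}

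\begin{remark}\label{r:ex}
The proof uses the condition $f\notin\E$ only when a link ends at a saddle. It therefore also recovers \cite[Theorem 3.7]{Z} for all smooth energies. If Assumption~4 of \cite{Z} is dropped, however, an exceptional set is needed. Take $T=1$ and, for $(x,y)\in\RR^2$,
\[
f=\tfrac14x^4-\tfrac12x^2-(t+\tfrac14)x+\tfrac14y^4-\tfrac12xy^2.
\]
The only degenerate critical point is the turning point $(-1/\sqrt3,0)$ at time $t_1=2/(3\sqrt3)-1/4<1/7$, with $k=2$. Let $x_0$ be the smallest root of $x^3-x=1/4$, so that $(x_0,0)$ is a nondegenerate minimizer at time $0$.

The solutions starting at $(x_0,0)$ stay on the axis $y=0$. They converge to a curve $(x(t),0)$ with $|x(t)|<1$ for $t<t_1$ and $x(t)>1$ for $t>t_1$. After $t_1$ this is a curve of saddles. The solutions $(x_\e,y_\e)$ starting at $(x_0,\e)$ satisfy
\[
\e\log y_\e(1)=\e\log\e+\int_0^1(x_\e-y_\e^2)\,dt.
\]
If they had the same limit, the right-hand side would tend to $\int_0^1x\,dt>0$, which is impossible since $y_\e$ is bounded. Alternating the two initial data gives a family without limit.
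\end{remark}

\section{Proof of the main result}

We follow the solution through a jump, from one level set of the energy to the next. To estimate codimensions, we must also keep track of how each construction depends on $f$.

A \emph{datum} is a triple $q=(f,\tau,\xi)$, with $f\in\X$, of one of two kinds. Each kind comes with a class of \emph{incoming families} of solutions of \eqref{ue}.
\begin{itemize}
\item[(I)] $\tau=0$, $\xi\in\RR^n$ is arbitrary, and all critical points of $f(0,\cdot)$ are nondegenerate. A family is incoming if $\ue(0)=\xi+O(\e^\infty)$.
\item[(II)] $(\tau,\xi)$ is a turning point, $0<\tau<T$, and $\xi$ is the only degenerate critical point of $f(\tau,\cdot)$. A family is incoming if it converges to the branch of minimizers ending at $\xi$, locally uniformly on some interval $[t_*,\tau[$.
\end{itemize}
In both cases $f(\tau,\cdot)$ has finitely many critical points.

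To \emph{split} a set $Q$ of data means to write it as a countable union of subsets, and to argue on each of them. A map from $Q$ to a Euclidean space is \emph{admissible} if, after splitting, it is Lipschitz with respect to $\|f-\tilde f\|_r+|\tau-\tilde\tau|+|\xi-\tilde\xi|$ for some $r$. Since $Q$ is separable and metrizable, a construction available near each point of $Q$ is available on all of $Q$ after splitting. In particular, the integers, radii and cut-offs chosen below can be taken constant on $Q$. Asymptotic notation refers to $\e\to0$ for a fixed datum and a fixed incoming family; no uniformity is required.

\emph{Definable} means definable in $(\RR,+,\cdot,\exp)$. This structure is o-minimal \cite{Wi}, and we use the following consequences (see \cite{vdD}). A definable function of $\e$ has a limit in $[-\infty,+\infty]$ as $\e\to0^+$. The domain of a definable map is a finite union of $C^1$ submanifolds on which the map is $C^1$; hence a definable function of an admissible map is admissible. We also note that, by the Jordan form, $(s,A)\mapsto e^{sA}$ is definable on matrices with real spectrum.

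A function $h_q(\e)$ is \emph{elementary} if, after splitting, it equals $\Phi(c(q),\e)$ for small $\e$, with $\Phi$ definable and $c$ admissible. A bounded elementary function has a limit, and this limit is admissible. Taylor's formula gives the following rule.
\begin{itemize}
\item[(T)] Suppose that $Z=h+O(\sigma^r)$ and $Z-Z^*=O(\sigma)$, with $h$ elementary, $Z^*$ admissible and $\sigma\to0$. If $F_q$ is a $C^r$ map near $Z^*$ which depends on $q$ in a Lipschitz way, then $F_q(Z)$ is elementary up to $O(\sigma^r)$.
\end{itemize}

\begin{definition}
Let $X(\e)=(\e,t_\e,\ue(t_\e))$ be a point on each incoming family. We say that $X$ is \emph{tame} if it has a limit $X^*$ and, with $\sigma:=|X-X^*|$, for every $N$ there is an elementary $h$ such that $X=h+O(\sigma^N)$. Both $X^*$ and $h$ must be independent of the incoming family.
\end{definition}

Note that $\sigma\ge\e$, that $X^*$ is admissible, and that $\sigma\sim|h-X^*|$ when $N\ge2$.

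We now define points $X_1,X_2,\dots$ on the solution. A \emph{level below} a critical point $p$ is a rational $\lambda<f(\tau,p)$ such that $[\lambda,f(\tau,p)[$ contains no critical value of $f(\tau,\cdot)$. The levels that we choose are regarded as part of the datum.

In case (I) we set $X_1:=(\e,0,\ue(0))$, which is tame, and $\lambda_1:=+\infty$. In case (II) we choose a level $\lambda_1$ below $\xi$ and take $t_*$ close to $\tau$. Then $X_1$ corresponds to the first time after $t_*$ at which $f(\tau,\ue(t))=\lambda_1$.

\begin{lemma}\label{lm:fold}
In case (II), $X_1$ is well defined and tame, and $X_1^*=(0,\tau,x_1)$ with $x_1$ on the frozen orbit leaving $\xi$. For every $\delta>0$ there are $t'<\tau$ and $S$ such that, for small $\e$, $|\ue-\xi|<\delta$ from time $t'$ until $\e S$ before the time of $X_1$.
\end{lemma}

\begin{proof}
Split the data so that the order $k$ is constant, and put $\eta:=\e^{1/(2k-1)}$. Fix $r$, and take a center manifold so smooth that the vector fields below have the regularity needed for Lemma~\ref{lm:lin} and for rule (T). We work in an arbitrarily small neighborhood of $(0,\tau,\xi)$.

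Let $\rho_0$ be small. From time $\tau-\rho_0^k$ on, and while the solution stays in this neighborhood, its distance from the center manifold is $O(e^{-c/\e})$. So $y'=g(\theta,y,\e)$ up to an error of the same order. In the three steps below this error is either damped or multiplied by a power of $\e$, and we omit it.

\emph{Approach.} Put $\theta=-\rho^k$, $y=\rho Y_1$, $\e=\rho^{2k-1}\e_1$. After division by $\rho^{k-1}$ the system becomes
\[
\dot\rho=-\tfrac1k\rho\e_1,\qquad \dot\e_1=\tfrac{2k-1}{k}\e_1^2,\qquad \dot Y_1=\rho^{-k}g+\tfrac1k\e_1Y_1.
\]
By \eqref{g}, $\rho^{-k}g=-\beta+\alpha Y_1^k+O(\rho)$ extends to $\rho=0$, with a loss of $k$ derivatives. The equilibrium $\rho=\e_1=0$, $Y_1=-(\beta/\alpha)^{1/k}$ has an attracting center manifold $Y_1=H(\rho,\e_1)$. At $\rho=\rho_0$ the solution is near this equilibrium, because the family is incoming. The variable $\e_1$ needs a time at least $c/\e$ to reach a small fixed value $e_0$. At that moment, with $\gamma:=e_0^{-1/(2k-1)}$,
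\[
\theta=-\gamma^k\eta^k,\qquad y=\gamma\eta H(\gamma\eta,e_0)+O(\e^\infty).
\]

\emph{Passage.} Put $\theta=\eta^k\Theta$ and $y=\eta Y$. Then
\[
dY/d\Theta=\eta^{-k}g=\beta\Theta+\alpha Y^k+O(\eta),
\]
and the right-hand side is regular in $\eta$. Since $k$ is even, for $\eta=0$ every solution tends to $+\infty$ at a finite value of $\Theta$. So our solution crosses $Y=Y_0$ transversally, for any large $Y_0$, at a value $\Theta(\eta)$ whose limit is bounded independently of $Y_0$. By (T), $\Theta(\eta)$ is elementary up to $O(\eta^r)$, and it differs from its limit by $O(\eta)$.

\emph{Departure.} Put $W=(y,\Theta_3,\e_3):=(y,\theta/y^k,\e/y^{2k-1})$ and $F:=y^{-k}g=\alpha+\beta\Theta_3+O(y)$. With $\log y$ as time,
\[
\dot y=y,\qquad \dot\Theta_3=-k\Theta_3+\e_3/F,\qquad \dot\e_3=-(2k-1)\e_3.
\]
The origin is hyperbolic, with real spectrum, and we apply Lemma~\ref{lm:lin}. Choose $Y_0$ large and $\bar y>0$ small. The solution starts at $W(0)=(\eta Y_0,\Theta(\eta)Y_0^{-k},Y_0^{1-2k})$ and stays in $\U$ until it reaches $y=\bar y$, at time $\bar s=\log(\bar y/(\eta Y_0))$. We have $W(\bar s)=(\bar y,0,0)+O(\eta^k)$, and \eqref{lin} gives
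\[
\omega(W(\bar s))=Le^{\bar sA}\Omega(W(0)).
\]
By (T), the right-hand side is elementary up to $O(\eta^{r-K})$, where $K$ does not depend on $r$.

The limit point $y=\bar y$, $\e=\theta=0$ lies on the frozen orbit leaving $\xi$. This orbit crosses the level $\lambda_1$ transversally after a finite time. Applying (T) to $\omega^{-1}$ and to the transition to this level, we find that $X_1$ is elementary up to $O(\eta^{r-K})$, with an approximation independent of the family. Since $r$ is arbitrary and $\sigma\ge\e$, $X_1$ is tame. The last claim holds because the neighborhood is arbitrarily small.
\end{proof}

Suppose that $X_j$ is defined and tame, with limit $X_j^*=(0,\tau,x_j)$ and $\sigma_j:=|X_j-X_j^*|$. Let $v_j$ be the frozen orbit with $v_j(0)=x_j$, and let $p_j:=v_j(+\infty)$. This is a nondegenerate critical point, since in case (II) its energy is lower than that of $\xi$. It is admissible by the Implicit Function Theorem. If $p_j$ is a minimizer, we stop.

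Otherwise we choose a level $\lambda_{j+1}$ below $p_j$. Let $x(s)$ be the last component of $\phi_s(X_j)$, and let $S_\e$ be the first $s>0$ with $f(\tau,x(s))=\lambda_{j+1}$. We say that the $j$-th link is \emph{fast} if there is $C_0$ such that, for every incoming family,
\begin{equation}\label{fast}
S_\e\le C_0\log(1/\sigma_j)\qquad\mbox{for small }\e.
\end{equation}
In this case we set $X_{j+1}:=\phi_{S_\e}(X_j)$.

\begin{remark}\label{r:exit}
Let $U$ be a ball around $p_j$ whose closure lies in $\{f(\tau,\cdot)>\lambda_{j+1}\}$ and contains no other critical point. Let $v_j(s)\in U$ for $s\ge S_0$, and let $S'_\e$ be the first time after $S_0$ at which $x(s)$ leaves $U$. \emph{If $S'_\e=O(\log(1/\sigma_j))$, then $S_\e-S'_\e$ is bounded.}

Indeed $S'_\e\to+\infty$ and $\e S'_\e\to0$. Hence the backward frozen orbit of any limit point of $x(S'_\e)$ stays in $\overline U$. This orbit is nonconstant and comes from $p_j$. It therefore ends at a lower critical value, and crosses the level $\lambda_{j+1}$ transversally in finite time. The claim follows by compactness.
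\end{remark}

\begin{lemma}\label{lm:sad}
On the set of data whose $j$-th link is fast, $X_{j+1}$ is tame. Moreover $v_{j+1}(-\infty)=p_j$, and for every $\delta>0$ there is $S$ such that $|x(s)-p_j|<\delta$ for $S\le s\le S_\e-S$ and small $\e$.
\end{lemma}

\begin{proof}
The last claim follows from Remark~\ref{r:exit}. Write $\sigma:=\sigma_j$, and split so that $C_0$ is constant.

We first remove the neutral directions of \eqref{ext}. Let $\kappa:=1/(2C_0)$, and introduce a variable $\zeta$ with $\zeta'=-\kappa\zeta$. Put $\tilde\e:=\e/\zeta$ and $\tilde\theta:=(t-\tau)/\zeta$. Then $W:=(x-p_j,\tilde\e,\tilde\theta,\zeta)$ solves
\begin{equation}\label{hyp}
x'=-\n f(\tau+\zeta\tilde\theta,x),\quad \tilde\e'=\kappa\tilde\e,\quad \tilde\theta'=\kappa\tilde\theta+\tilde\e,\quad \zeta'=-\kappa\zeta.
\end{equation}
The origin is now hyperbolic, and the spectrum is real because the Hessian is symmetric. Fix a large $r$ and apply Lemma~\ref{lm:lin}. We take $\U$ so small that $x$ stays in a ball $U$ as in Remark~\ref{r:exit}, and $\rho>0$ so small that $\{|\omega|\le2\rho\}$ is compact in $\U$. All exponents denoted below by $c,c',C_1,K'$ are positive and independent of $r$.

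Start \eqref{hyp} from $\phi_{s_1}(X_j)$, with $s_1$ large and a small fixed initial value of $\zeta$, and call the solution $W(s)$. We make these choices so that the limit solution, as $\e\to0$, stays in $\{|\omega|<\rho/2\}$ for all $s\ge0$. By (T), $\Omega(W(0))=h+O(\sigma^r)$ with $h$ elementary. By \eqref{lin} and \eqref{fast}, as long as $W(s)$ remains in $\U$,
\begin{equation}\label{app}
\omega(W(s))=Le^{sA}h+O(\sigma^{r-K'}),\qquad K':=KC_0.
\end{equation}
The solution must leave $\U$ before reaching the level $\lambda_{j+1}$. Hence there is a first time $s_\e$ at which $|Le^{sA}h|=\rho$, and \eqref{app} holds up to that time. Both $s_\e$ and $P:=Le^{s_\e A}h$ are elementary, so $P$ has an admissible limit $P^*$.

By Gronwall's inequality $s_\e\ge c\log(1/\sigma)$. On the other hand $|\e|+|t-\tau|=O(\sigma\log(1/\sigma))$ and $e^{\kappa s_\e}\le\sigma^{-1/2}$. So, decreasing $c$, at time $s_\e$ we have
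\begin{equation}\label{small}
|\tilde\e|+|\tilde\theta|+|\zeta|=O(\sigma^c).
\end{equation}
Thus $W^*:=\omega^{-1}(P^*)$ lies in the subspace $E:=\{\tilde\e=\tilde\theta=\zeta=0\}$, on which \eqref{hyp} is the frozen system. Its backward orbit stays in $\{|\omega|\le\rho\}$, so $W^*$ corresponds to a point on the local unstable manifold of $p_j$. For small $\rho$, the frozen flow is transversal there to $\Sigma:=\{|\omega|=\rho\}$. Indeed, the derivative of $|\omega|^2$ along it is $-2\h f(\tau,p_j)(x-p_j)\cdot(x-p_j)+O(\rho^3)>0$.

For $P'$ near $P^*$, let $\mathcal G(P')$ be the point at which the orbit of \eqref{ext} corresponding to $\omega^{-1}(P')$ meets the level $\lambda_{j+1}$. This is a $C^r$ map, depending on $q$ in a Lipschitz way, and
\begin{equation}\label{next}
X_{j+1}=\mathcal G(P)+O(\sigma^{r-K'}).
\end{equation}
Hence $X_{j+1}\to\mathcal G(P^*)$, independently of the family, and $v_{j+1}(-\infty)=p_j$.

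It remains to express the errors in terms of $\sigma_{j+1}$. We claim that
\begin{equation}\label{low}
\sigma^{C_1}=O(\sigma_{j+1}).
\end{equation}
If $v_j$ is constant, then we are in case (I), $j=1$ and $\sigma\sim\e\le\sigma_{j+1}$. Otherwise, $\phi_{-S_\e}(X_{j+1})=X_j$ tends to $(0,\tau,x_j)$, while $\phi_{-S_\e}(X_{j+1}^*)$ tends to the different point $(0,\tau,p_j)$. So Gronwall's inequality and \eqref{fast} give \eqref{low}.

Next, $\Sigma$ is transversal to $E$ at $W^*$. By \eqref{app} and \eqref{small}, for large $r$ the point $\omega^{-1}(P)$ is within $O(\sigma^c)$ of $\Sigma\cap E$. On $\Sigma\cap E$ the map $\mathcal G\circ\omega$ is a transition between two sections of the frozen flow, hence a local diffeomorphism. Together with \eqref{next} and \eqref{low}, this yields
\[
|P-P^*|\le C|\mathcal G(P)-\mathcal G(P^*)|+O(\sigma^c)=O(\sigma_{j+1}^{c'}).
\]
Expanding $\mathcal G$ at $P^*$ in \eqref{next}, we see that $X_{j+1}$ is elementary up to $O\big(\sigma_{j+1}^{c'r}+\sigma_{j+1}^{(r-K')/C_1}\big)$. Since $r$ is arbitrary, $X_{j+1}$ is tame.
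\end{proof}

Let $Q_j$ be the set of data whose first $j-1$ links end at saddles and are fast. By induction, $X_j$ is tame on $Q_j$.

\begin{proposition}\label{p:cod}
Let $Q\subset Q_j$ be the set of data whose $j$-th link ends at a saddle and is not fast. The energies that occur in $Q$ form a set of infinite codimension.
\end{proposition}

\begin{proof}
Fix $m>n+1$ and write $X:=X_j$, $\sigma:=\sigma_j$. For $q\in Q_j$ let $\mathcal L(q)$ be the linear space of polynomials $R$ of degree at most $m$ such that $R(X-X^*)=o(\sigma^m)$. In this condition we may replace $X$ by an elementary approximation $h$ of order $m+1$. Hence the orthogonal projection $\Lambda(q)$ onto $\mathcal L(q)^\perp$ is admissible on $Q_j$.

We split $Q$ so that the kind of datum and the levels are fixed, $X^*$, $p_j$ and $\Lambda$ are continuous, and $v_j$ is either always or never constant. It is enough to argue near a point $q_0\in Q$.

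\emph{Step 1: an equation satisfied on $Q$.} Let $z^-$ and $z^+$ be the stable and unstable components of $x-p_j$ for the frozen system of $q_0$, in an orthonormal basis of eigenvectors. For $q$ near $q_0$, take a center-stable manifold $z^+=H_q(\e,t,z^-)$ of \eqref{ext} at $(0,\tau,p_j)$, of class $C^{m+2}$. Put $\Delta:=z^+-H_q$. Subtracting the invariance equation of the graph, we get $\Delta'=M\Delta$, where $M$ is close to a positive definite matrix. Hence $|\Delta|'\ge\mu|\Delta|$, with $\mu>0$, while $x$ is in a small ball $U$ around $p_j$ and $(\e,t)$ is near $(0,\tau)$.

Choose $S_0$ so that $v_j(s)\in U$ for $s\ge S_0-1$; if $v_j$ is constant, simply take $S_0=0$. For large $S_0$ this holds for all $q\in Q$ near $q_0$, since leaving $U$ would cost more energy than is left above $f(\tau,p_j)$. Let $\Psi_q$ be the first component of $\Delta\circ\phi_{S_0}$, and let $J(q)$ be its Taylor polynomial of degree $m$ at $X^*$.

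The quotient $\Psi_q(X)/\sigma^m$ has the same limit as the elementary function $J(q)(h-X^*)/|h-X^*|^m$. If this limit were not zero, then $|\Delta|\ge c\sigma^m$ at time $S_0$. The solution would leave $U$ within time $(m/\mu)\log(1/\sigma)+O(1)$, and the link would be fast by Remark~\ref{r:exit}. Therefore
\begin{equation}\label{eq}
\Lambda(q)J(q)=0\qquad\mbox{for $q\in Q$ near }q_0.
\end{equation}

\emph{Step 2: independent perturbations.} We construct $w_1,\dots,w_m\in C_c^\infty(\RR^{1+n})$ such that, at $q_0$, the derivative of $\Psi$ with respect to $f$ in the direction $w_l$ satisfies
\begin{equation}\label{ord}
(\partial_{w_l}\Psi)(X)=(a_l+o(1))\sigma^l,\qquad a_l\ne0.
\end{equation}

Suppose first that $v_j$ is not constant. We may assume that $x_j$ lies outside the closure of the region used to construct $H_q$. For $w$ supported away from that region,
\[
(\partial_w\Psi)(X)=-\int_0^{S_0}\psi(s,X)\cdot\n w(t+\e s,x(s))\,ds,
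\]
where $\psi(s,X)$ is the gradient in $x$, at $\phi_s(X)$, of the first component of $\Delta\circ\phi_{S_0-s}$. The vector $\psi(s):=\psi(s,X^*)$ is not zero. It is orthogonal to $v_j'(s)$, because $\Delta$ vanishes along the frozen orbit near time $S_0$.

Near a point $v_j(s_0)$, with $s_0>0$ small, use coordinates $x=v_j(s)+N(s)\mathsf n$, where the columns of $N(s)$ are an orthonormal basis of the normal space. Since $X$ is tame, $(X-X^*)/\sigma$ has a limit $(e_\e,e_t,e_x)\ne0$. Thus, for $s$ near $s_0$, at $\phi_s(X)$ we have
\[
(t-\tau,\mathsf n)=\sigma(d(s)+o(1)),
\]
where $d$ is continuous and its first component is $e_t+se_\e$. We can choose $s_0$ with $d(s_0)\ne0$. This is clear if $(e_\e,e_t)\neq0$. Otherwise $X$ lies on a level set (in case (I) with $j=1$ we have $e_\e=1$), so $e_x$ is transversal to the orbit, and the linearized flow preserves this property.

The gradient of a homogeneous polynomial of positive degree can be prescribed arbitrarily at a nonzero point. So there is a homogeneous polynomial $B_l(t-\tau,\mathsf n)$ of degree $l+1$ with $\psi(s_0)\cdot N(s_0)\nabla_{\mathsf n}B_l(d(s_0))\ne0$. Let $w_l:=\chi B_l$, where $\chi\ge0$ is a cut-off which is positive at $(\tau,v_j(s_0))$. Then $\n w_l=\chi N\nabla_{\mathsf n}B_l+O(\sigma^{l+1})$ along the solution, so that
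\[
a_l=-\int\chi(\tau,v_j(s))\,\psi(s)\cdot N(s)\nabla_{\mathsf n}B_l(d(s))\,ds.
\]
This is not zero if $\chi$ has small support. We also arrange that $f(\tau,x)<\lambda_j$ and $\n f(\tau,x)\neq0$ at all points $(t,x)$ of this support.

Suppose now that $v_j$ is constant. Then $X=(\e,0,\xi+O(\e^\infty))$ and $\xi=p_j$. Let $e$ be the first unstable basis vector, with $\h f(0,\xi)e=-\mu_1e$, and let $w_l:=\chi t^l\,e\cdot x$, with $\chi=1$ near $(0,\xi)$. The Taylor coefficients of $H_q$ at the equilibrium are determined by the invariance equation, as smooth functions of those of $f$. Differentiating this equation, we find that the homogeneous part $B$ of lowest degree of $\partial_{w_l}H$ solves
\[
M_0B-\e\,\partial_tB-\partial_{z^-}B\,V^-=t^le.
\]
Here $M_0$ is the restriction of $-\h f(0,\xi)$ to the unstable space, and $V^-$ is the linear part of the equation for $z^-$. The operator on the left has positive spectrum on homogeneous polynomials. So the solution is unique, and it is $B=\sum_{i=0}^l\mu_1^{-i-1}\e^i\partial_t^i(t^l)\,e$. At $t=0$ this gives \eqref{ord}, with $a_l=-l!\,\mu_1^{-l-1}$.

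\emph{Step 3: conclusion.} By \eqref{ord}, no nontrivial combination of the polynomials $\partial_{w_l}J(q_0)$ belongs to $\mathcal L(q_0)$. These derivatives are taken with the point $X^*$ held fixed. Hence the linear map
\begin{equation}\label{inj}
\RR^m\ni b\mapsto\Lambda(q_0)\sum_lb_l\,\partial_{w_l}J(q_0)\qquad\mbox{is injective}.
\end{equation}
Let $\mathcal W$ be the span of the $w_l$, and let $\mathcal Y$ be a closed affine complement through the energy of $q_0$. Write $f=\hat f+\sum b_lw_l$ with $\hat f\in\mathcal Y$, and put $\hat q:=(\hat f,\tau,\xi)$.

For $q\in Q$ near $q_0$, the datum $\hat q$ belongs to $Q_j$ and has the same points $X_j$ as $q$. In case (I) with $j=1$ this holds because $X_1$ does not depend on $f$. In all other cases, the perturbation creates no critical point at time $\tau$, and the solution does not meet its support before reaching the level $\lambda_j$. Thus $X^*(q)=X^*(\hat q)$ and $\Lambda(q)=\Lambda(\hat q)$. After a further splitting, both are Lipschitz functions of $\hat q$ alone.

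Let $q,\tilde q$ belong to the same piece, with coefficients $b,\tilde b$. Let $D$ be the distance between the corresponding data with $\mathcal W$-components removed, measured with $\|\cdot\|_r$ for a large $r$. By \eqref{eq},
\[
\Lambda(q)\big(J(\tilde q)-J(q)\big)=\big(\Lambda(q)-\Lambda(\tilde q)\big)J(\tilde q),
\]
and the right-hand side is bounded by $CD$. On the other hand, $J$ is Lipschitz in $(q,X^*)$ and its derivatives in the directions $w_l$ are continuous. Hence
\[
\Big|J(\tilde q)-J(q)-\sum_l(\tilde b_l-b_l)\,\partial_{w_l}J(q_0)\Big|\le CD+\delta|\tilde b-b|,
\]
where $\delta$ is as small as we wish in a neighborhood of $q_0$. By \eqref{inj} and the continuity of $\Lambda$, we obtain $|\tilde b-b|\le CD$.

So $b$ is a Lipschitz function of $(\hat f,\tau,\xi)$. The energies of this piece form a set of type \eqref{graph} with $d=n+1$, which has codimension at least $m-n-1$. Since $m$ is arbitrary, the proof is complete.
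\end{proof}

\begin{proof}[Proof of Theorem~\ref{tm:main}]
Let $\E$ be the union over $j$ of the sets of energies in Proposition~\ref{p:cod}. It has infinite codimension. Let $f\notin\E$ satisfy Assumption~\ref{A2}. For every datum with energy $f$, each link that ends at a saddle is fast, so Lemma~\ref{lm:sad} produces the next link. The values $f(\tau,p_j)$ decrease strictly, and there are finitely many critical points. The construction therefore stops at a nondegenerate local minimizer. It yields a chain which does not depend on the incoming family.

Apply this to the datum $(f,0,y_0)$, and let $u(0)$ be the end of the chain. Lemma~\ref{lm:br} continues $u$ up to $T$, or up to a turning point $(t_1,\xi)$. In the second case we use the datum $(f,t_1,\xi)$, define $u(t_1)$ as the end of its chain, and repeat. There are finitely many turning points, so we reach $T$ after finitely many steps.

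Let $\ue(0)=y_0+O(\e^\infty)$, and suppose that this family is incoming for the datum at time $t_i$, as it is for $i=0$. Then $X_j\to(0,t_i,v_j(0))$ for every link of the chain, and (2) follows by continuous dependence. The last link converges to $u(t_i)$. Hence, for every $\delta'>0$, the solution is within $\delta'$ of $u$ at times tending to $t_i$ from the right. Lemma~\ref{lm:st} then gives (1) on $]t_i,t_{i+1}[$, and up to $T$ at the last step. In particular the family is incoming for the next datum, and (1) and (2) follow by induction.

By (1) and (2), every point of the compact set $G$ is a limit of points of the graphs of $\ue$. Conversely, fix $\delta>0$. For small $\e$, the interval $[0,T]$ is covered by finitely many intervals of four kinds. On them $\ue$ is, respectively, within $\delta$ of $u$ (Lemma~\ref{lm:st}), of a turning point (Lemma~\ref{lm:fold}), of a compact arc of a link (by (2)), or of a saddle of a chain (Lemma~\ref{lm:sad}). Intervals of the last three kinds can be taken within $\delta$ of the corresponding time $t_i$. This proves (3).

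Finally, if the frozen orbit of $y_0$ tends to a local minimizer, the chain at time $0$ has a single link. In that case we only used that $\ue(0)\to y_0$.
\end{proof}

\end{document}
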